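\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\def\MSBAR{{\overline{\mathrm{MS}}}}
\def\mubar{\bar{\mu}}
\def\tf{{\tau_{\mathrm{F}}}}
\def\Tr{\,\mathrm{Tr}\,}
\def\Eq#1{Eq.~(\ref{#1})}
\def\CR{\mathcal{C}_{\mathcal{R}}}
\def\CA{\mathcal{C}_{\mathcal{A}}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}

\begin{document}

\title{Field-strength correlators on a Polyakov loop with gradient flow:\\
power corrections and matching beyond two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice studies of heavy quark diffusion measure electric and magnetic field correlators on a Polyakov loop after gradient flow.
Their matching to the $\MSBAR$ scheme is known through two loops, at leading power in the flow time $\tf$.
We extend it both in powers of $\tf$ and in loop order.
We obtain the complete one-loop $\cO(\tf)$ matching in the pure gauge theory, and the next-to-leading order QCD correlators at separation $\tau$ to all orders in $\tf/\tau^2$, in closed form.
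To all orders in the coupling, the $\cO(\tf)$ term of the pure-gauge electric correlator is a multiple of its own second time derivative.
We also determine the highest power of $N_f$ in the magnetic matching factor at every loop order, which gives new three- and four-loop terms.
For the adjoint correlators of quarkonium transport we find that the corrections begin at $\sqrt{\tf}$.
\end{abstract}

\maketitle

\section{Introduction}

A slow heavy quark in the quark-gluon plasma receives many small kicks from the medium, and their cumulative effect is measured by the momentum diffusion coefficient $\kappa$.
This coefficient can be extracted from the correlator of two electric fields on a Polyakov loop \cite{CST,CLM}.
The first correction in the inverse quark mass comes from the corresponding magnetic correlator \cite{BL}.
Current lattice calculations evaluate both after gradient flow \cite{Luscher,Alt20,TUM22,Alt23,Alt23B}.
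They must therefore convert flowed operators to renormalized ones, and then remove the remaining dependence on the flow time $\tf$.

The conversion was computed at next-to-leading order (NLO) by de la Cruz, Eller and Moore \cite{dCEM} and by Brambilla and Wang \cite{BW}.
Wang has recently extended it to two loops \cite{Wang}.
These results hold for $\tf/\tau^2\to0$, where $\tau$ is the separation of the fields.
Lattice data are typically taken at $\sqrt{8\tf}/\tau\simeq0.25$--$0.3$ and extrapolated linearly in $\tf$, with a fitted slope.
We will see that in this range the omitted power corrections are larger than the two-loop term.

Our aim is to go past the two-loop, leading-power matching in both directions.
We find three results.
\begin{enumerate}
\item The one-loop matching including its $\cO(\tf)$ terms, Eqs.~(\ref{mainE}) and (\ref{mainB}), and \emph{every} power correction to the NLO correlators, Eqs.~(\ref{GEall}) and (\ref{GBall}).
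\item The form of the $\cO(\tf)$ term of the pure-gauge electric correlator, to all orders in the coupling and at any temperature, \Eq{allorder}.
\item The $g^{2L}N_f^{L-1}$ term of the magnetic matching factor for every number of loops $L$, \Eq{ZBall}.
\end{enumerate}
The third result supplies one color structure at each order. It is not the complete three-loop matching.

Section \ref{sec:review} recalls the correlators and what is known about them.
Section \ref{sec:flow} sets up the flow in a background field, and Section \ref{sec:calc} carries out the calculation.
Section \ref{sec:terms} lists the individual contributions and the checks on them, and Section \ref{sec:combine} assembles the results.
Appendices \ref{app:quark} and \ref{app:comm} contain two longer steps, and Appendix \ref{app:adj} treats the adjoint line.

We use Suzuki's background-field formulation of the flow \cite{Suzuki}.
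Our summation of quark loops follows Grozin and Neubert \cite{GN}, who obtained the large-$N_f$ anomalous dimension of the unflowed chromomagnetic operator.
Quark-loop chains have been applied to other flowed observables in Refs.~\cite{ST,quasi}.
Flow-time dependence has been computed for the leading-order correlators \cite{EM}, for the NLO static force \cite{force}, and for a quark bilinear \cite{BW}.
The flowed electric correlator was also studied at NLO in Eller's thesis \cite{Eller}, with which we have not compared.
We know of no earlier closed form for the power corrections to either correlator.

\section{Review of the correlators and their matching}
\label{sec:review}

We work in $d=4-2\epsilon$ Euclidean dimensions with gauge group SU($N$) and $N_f$ massless quarks of trace normalization $T_F$.
The coupling is absorbed into anti-Hermitian fields, so that $D_\mu=\partial_\mu+A_\mu$, $[T^a,T^b]=f^{abc}T^c$ and $T^aT^a=-\CR$.
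The fundamental Wilson line $U=\mathcal{P}\exp(-\int ds\,A_0)$ runs along the unit vector $n$ in the time direction.
The correlators are
\begin{equation}
G_E(\tau)=\frac{\langle\Tr U(\beta,\tau)F_{0i}(\tau)U(\tau,0)F_{0i}(0)\rangle}{3\langle\Tr U(\beta,0)\rangle},\qquad
G_B(\tau)=-\frac{\langle\Tr U(\beta,\tau)F_{jk}(\tau)U(\tau,0)F_{jk}(0)\rangle}{6\langle\Tr U(\beta,0)\rangle}.
\end{equation}
In vacuum both equal $G^{\rm LO}=g^2\CR/(\pi^2\tau^4)$ at lowest order.
Each is the integral of a spectral function $\rho(\omega)$ against $\cosh\omega(\tau-\beta/2)/\sinh(\omega\beta/2)$, and $\kappa$ is determined by $\rho(\omega)/\omega$ as $\omega\to0$.

The flowed correlators $G^{\rm flow}_{E,B}$ are built in the same way from the field $B_\mu$ which solves $\partial_\tf B_\mu=D_\nu F_{\nu\mu}[B]$ with $B_\mu=A_\mu$ at $\tf=0$.
We abbreviate
\begin{equation}
a=\frac{g^2(\mubar)\CA}{16\pi^2},\qquad r=\frac{4T_FN_f}{3\CA},\qquad
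\ell=\ln(2\tf\mubar^2)+\gamma_E,\qquad \chi=\frac{\tau^2}{8\tf}.
\end{equation}
At leading power, the insertions on the line satisfy $F^{\rm flow}_{0i}=Z_EF_{0i}$ and $F^{\rm flow}_{ij}=Z_BF^{\MSBAR}_{ij}$.
Explicit calculation gives $Z_E=1$ through two loops, and \cite{dCEM,BW,Wang}
\begin{equation}
\label{known}
Z_B=1+a\ell+a^2\left[\frac73\ell^2+\frac{34}{9}\ell-2.8533-r\left(\frac{\ell^2}{2}+\frac{13\ell}{6}+\frac{89}{36}+\frac{\pi^2}{12}\right)\right]+\cO(a^3).
\end{equation}
The further step from $G_B^{\MSBAR}$ to the physical force correlator \cite{Laine} is independent of the flow, and we leave it as it is.

\section{Gradient flow in a background field}
\label{sec:flow}

Our statements hold order by order in perturbation theory.
They use three standard facts.

First, a flowed line has an asymptotic small-$\tf$ expansion in local gauge-covariant operators inserted on the unflowed line \cite{LW,BW}.
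The coefficients do not depend on the state or on the temperature.
They are given by the ``hard'' parts of the diagrams, that is, by expanding in the external fields and momenta before integrating.
Their poles in $\epsilon$ are removed by renormalizing the coupling and the unflowed operators.

Second, a smooth Wilson loop without self-intersections is finite in dimensional regularization once the coupling is renormalized \cite{DV,BNS}.

Third, in the pure gauge theory we may drop any operator with a factor $J_\mu=D_\nu F_{\nu\mu}$.
By the Schwinger-Dyson equation, this factor acts as a functional derivative on the other fields.
Those fields all lie on the same line, so the result is proportional to $\delta^{d-1}(0)$ or its derivatives, which vanish in dimensional regularization.
The flow equation is driven by $J_\mu$, so every tree-level power correction is of this type.
With quarks, $J_\mu$ is replaced by the quark color current.

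It is therefore enough to expand around a background with $J_\mu=0$.
Such a background does not flow.
From here on $D_\mu$ and $F_{\mu\nu}$ refer to it, and $b_\mu$ is the fluctuation of $B_\mu$ around it.
In background Feynman gauge for both the action and the flow \cite{Suzuki}, the propagator and the linearized flow are governed by the same operator,
\begin{equation}
\Delta_{\mu\nu}=-D^2\delta_{\mu\nu}-2F_{\mu\nu},\qquad \Delta_{\mu\nu}D_\nu=-D_\mu D^2 ,
\end{equation}
acting in the adjoint representation.
The flowed propagator is $\cG=g_0^2\,e^{-2\tf\Delta}/\Delta$, with $g_0$ the bare coupling.
Subtracting the unflowed one, whose hard part is scaleless, leaves the short-range kernel
\begin{equation}
\label{hard}
\cG^{\rm hard}=-g_0^2\int_0^{2\tf}d\sigma\,K(\sigma),\qquad K(\sigma)=e^{-\sigma\Delta}.
\end{equation}

To evaluate $K(x,y;\sigma)$ we set $z=x-y$ and use the radial gauge about $y$,
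\begin{equation}
A_\mu(x)=\int_0^1d\xi\,\xi\,z_\rho F_{\rho\mu}(y+\xi z).
\end{equation}
When $y$ is on the line, $A_0$ vanishes along it.
Write $K=k\sum_j\sigma^j\alpha_j$ with $k=(4\pi\sigma)^{-d/2}e^{-z^2/4\sigma}$.
The heat equation gives the usual recursion
\begin{equation}
\label{recursion}
\alpha_0=1,\qquad \alpha_j(x)=\int_0^1d\xi\,\xi^{j-1}\big[(D^2+2F)\alpha_{j-1}\big](y+\xi z).
\end{equation}
To first order in $F$, the condition $J_\mu=0$ and the Bianchi identity imply $\partial\cdot A=0$ and $\partial^2F_{\mu\nu}=0$.
The recursion then stops after one step:
\begin{equation}
\label{Klin}
K_{\mu\nu}=k\left[\delta_{\mu\nu}+2\sigma\int_0^1d\xi\,F_{\mu\nu}(y+\xi z)\right]+\cO(F^2).
\end{equation}
This holds to all orders in derivatives of $F$, which is why all power corrections can be found at once.

\section{Calculational details}
\label{sec:calc}

\subsection{The three one-loop contributions}

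Put the insertion at the origin and expand
\begin{equation}
\mathcal{P}\left\{e^{-\int ds\,b_0(sn)}\big(F_{\mu\nu}+D_\mu b_\nu-D_\nu b_\mu+[b_\mu,b_\nu]\big)(0)\right\}
\end{equation}
to second order in $b$.
The hard part of $\langle b_\mu\rangle$ is a local covariant vector.
When $J_\mu=0$ there is no such vector linear in $F$, and those of higher order in $F$ have dimension at least five.
It therefore contributes to none of the terms we compute.

Write the color-antisymmetric part of $\cG^{ab}_{\mu\nu}$ as $f^{acb}X^c_{\mu\nu}$.
Define $Y_{\mu\nu}(s)$ in the same way from $D_\mu\cG_{\nu0}-D_\nu\cG_{\mu0}$, with the derivatives acting on $x$, evaluated at $x=0$, $y=sn$.
We need the color identities
\begin{equation}
T^aT^bf^{acb}=-T^bT^af^{acb}=-\tfrac12\CA T^c,\qquad T^aT^cT^a=-(\CR-\tfrac12\CA)T^c .
\end{equation}
The three possible contractions are then
\begin{equation}
\label{three}
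(A)=-\CA X_{\mu\nu}(0,0),\qquad
(B)=-\frac{\CA}{2}\int_{-\infty}^{\infty}ds\,\mathrm{sgn}(s)\,Y_{\mu\nu}(s),\qquad
(C)=\frac{\CA}{2}F_{\mu\nu}\int_0^\infty ds\,s\,\cG^{(0)}_{00}(sn).
\end{equation}
Here $(A)$ closes the commutator, $(B)$ joins the insertion to the line, and $(C)$ joins two points of the line on opposite sides of the insertion.
The superscript $(0)$ means zero background.
The terms proportional to $\CR$ form the self-energy of the line, which cancels against the Polyakov loop in the denominator.
Since $K_{00}$ has no term linear in $F$, the contraction $\langle b_0b_0\rangle$ gives nothing else below third order in $F$, apart from operators on the line which are quadratic in $F$ and of order $\tf^{3/2}$.

We first evaluate \Eq{three} with $\cG$ replaced by $K(\sigma)$, to first order in $F$.
\Eq{Klin} gives
\begin{equation}
\label{AC}
(A)=-2\CA\,\sigma(4\pi\sigma)^{-d/2}F_{\mu\nu},\qquad (C)=\CA\,\sigma(4\pi\sigma)^{-d/2}F_{\mu\nu},
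\end{equation}
with no derivative corrections.
For $(B)$, the terms linear in $F$ are
\begin{equation}
D_\mu K_{\nu0}=k\int_0^1d\xi\,\big[-z_\mu F_{\nu0}+2\sigma\xi\,\partial_\mu F_{\nu0}+\delta_{\nu0}\,\xi z_\rho F_{\rho\mu}\big](y+\xi z).
\end{equation}
Set $z=-sn$ and $\eta=1-\xi$, and use $\partial_iF_{j0}-\partial_jF_{i0}=-\partial_0F_{ij}$.
This leaves only fields on the line:
\begin{align}
Y_{ij}(s)&=-k\int_0^1d\eta\;2\sigma(1-\eta)\,D_0F_{ij}(\eta sn),\nonumber\\
Y_{0i}(s)&=-k\int_0^1d\eta\,\big[2\sigma(1-\eta)\,D_0F_{0i}(\eta sn)+s\eta\,F_{0i}(\eta sn)\big].
\label{Y}
\end{align}
Now expand around $s=0$.
The coefficient of $D_0^mF$ in the integral is $2\sigma s^{m-1}/(m+1)!$ for the term common to both lines, where $m\ge1$.
For the last term it is $s^{m+1}/[m!\,(m+2)]$, where $m\ge0$.
The remaining integrals follow from
\begin{equation}
\int_0^\infty ds\,s^je^{-s^2/4\sigma}=\tfrac12\Gamma\!\left(\tfrac{j+1}{2}\right)(4\sigma)^{(j+1)/2}.
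\end{equation}

For $m=0$ we get $(B)=\CA\,\sigma(4\pi\sigma)^{-d/2}F_{0i}$ in the electric case and zero in the magnetic case.
With \Eq{AC}, the total non-derivative term is
\begin{equation}
\label{weight}
0\quad\text{(electric)},\qquad\qquad -\CA\,\sigma(4\pi\sigma)^{-d/2}F_{ij}\quad\text{(magnetic)}.
\end{equation}
The $\sigma$ integral in \Eq{hard} turns the magnetic entry into $a(1/\epsilon+\ell)F_{ij}$, which is the known one-loop result.

For $m\ge1$ the $\sigma$ integral converges at $d=4$.
The half line $s>0$ gives
\begin{equation}
\label{half}
-\CA\int_0^\infty ds\,Y\;\longrightarrow\;-a\sum_{m\ge1}w_m\,(8\tf)^{m/2}D_0^mF,
\end{equation}
where the magnetic and electric coefficients are
\begin{equation}
\label{w}
w^B_m=\frac{2\,\Gamma(m/2)}{m\,(m+1)!},\qquad
w^E_m=w^B_m+\frac{2\,\Gamma(m/2)}{m!\,(m+2)}=\frac{m^2+2m+2}{m+2}\,w^B_m .
\end{equation}
The half line $s<0$ gives the same terms times $(-1)^m$, and $(B)$ is the average of the two.
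So $(B)$ consists of the even-$m$ terms of \Eq{half}.
In particular $8w_2^E=10/3$ and $8w_2^B=4/3$.

At $\cO(\tf)$ there are also commutators of two field strengths, which we compute in Appendix \ref{app:comm}.

\subsection{The electric insertion to all orders}
\label{sec:ward}

An electric insertion is the response of the line to a transverse displacement.
Under $x_i(s)\to x_i(s)+\xi_i(s)$, a straight line acquires the insertion $\int ds\,\xi_iF_{0i}$.
This identity holds for any gauge field, so it also holds for $B_\mu$.
The numerator of $G_E^{\rm flow}$ is thus the mixed second variation of the flowed loop under two displacements with disjoint supports.

Consider the expansion of a flowed loop along a smooth curve $x(s)$, parametrized by arc length, in the pure gauge theory.
The allowed terms are local, parity even, and invariant under rotations.
Apart from the connection $\dot x\cdot A$, whose coefficient is fixed by gauge invariance, they are gauge covariant.
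Since $\dot x\cdot\ddot x=0$ and $\dot x_\mu\dot x_\nu F_{\mu\nu}=0$, the list through dimension three, up to total derivatives, is
\begin{equation}
\label{loop}
\Tr\mathcal{P}\exp\left\{-\int ds\left[\dot x\cdot A+\delta m+c_1\sqrt{\tf}\,\ddot x^2+c\,\tf\,\ddot x_\mu\dot x_\nu F_{\mu\nu}+c_2\,\tf\,\dot x\cdot J+\cO(\tf^{3/2})\right]\right\}.
\end{equation}
Orders in $\tf$ are understood up to logarithms.

We take the mixed variation around the straight line, term by term.
\begin{itemize}
\item The $\delta m$ and $c_1$ terms are local and quadratic in $\xi$, so they have no cross term for disjoint supports. The factor $e^{-\delta m\beta}$ cancels against the denominator.
\item Every variation of the $c_2$ term still contains $J_\mu$, so it drops out.
\item The $c$ term vanishes on the straight line. Its first variation inserts $c\,\tf\int ds\,\ddot\xi_iF_{0i}=c\,\tf\int ds\,\xi_iD_0^2F_{0i}$.
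\end{itemize}
Inside the correlator, $D_0^2$ acting on either field becomes $\partial_\tau^2$.
Therefore, to all orders in the coupling and at any temperature,
\begin{equation}
\label{allorder}
G_E^{\rm flow}(\tau,\tf)=\left(1+2c\,\tf\,\partial_\tau^2\right)G_E(\tau)+\cO(\tf^{3/2}),\qquad c=-\frac{10}{3}a+\cO(a^2).
\end{equation}
The value of $c$ comes from \Eq{w}.
Both correlators are finite and independent of $\mubar$, so $c$ is a function of the coupling at the scale $1/\sqrt{\tf}$ alone.

Massless quarks add terms to \Eq{loop} only from dimension three on.
They modify the $\cO(\tf)$ term, but not the leading one.
So $Z_E=1$, found through two loops in Ref.~\cite{Wang}, holds exactly in QCD as well.

\subsection{Chains of quark loops}

We now take $N_f$ large at fixed $\lambda\equiv-ar$.
A gluon propagator with any number of quark loops inserted is of order $1/N_f$, and each further quark loop is of order $N_f$.
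The expansion in $1/N_f$ is then the loop expansion for the gluon field with the quarks integrated out.
At first order, \Eq{three} applies unchanged, provided that $\cG$ contains the quark loops \emph{evaluated in the background}.
For $Z_B$ we only need the first order in a constant $F$.

We describe a covariant kernel by the Fourier transform in $z$ of its radial-gauge form.
Let $P_{\mu\nu}=\delta_{\mu\nu}-p_\mu p_\nu/p^2$, so that
\begin{equation}
PFP=F-Q,\qquad Q_{\mu\nu}=\frac{(Fp)_\mu p_\nu-p_\mu(Fp)_\nu}{p^2}.
\end{equation}
Appendix \ref{app:quark} shows that the quark loop adds to the quadratic form $\Delta/g_0^2$ the kernel
\begin{equation}
\label{Pi}
(\Delta+DD)\,\Pi(\Delta)+\frac{\epsilon\,\Pi(p^2)}{d-2}\,PFP,\qquad
\Pi(p^2)=\frac{8T_FN_f\,\Gamma(\epsilon)\,\Gamma^2(2-\epsilon)}{(4\pi)^{d/2}\,\Gamma(4-2\epsilon)}\,(p^2)^{-\epsilon}.
\end{equation}
Define $\hat g^2(p^2)=g_0^2/[1+g_0^2\Pi(p^2)]$, and note that $\epsilon\,\Pi\,\hat g^4=p^2\partial_{p^2}\hat g^2$.
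Inverting the quadratic form and applying the flow gives
\begin{equation}
\label{dressed}
\cG=f(\Delta)-M(p^2)\,PFP+D\,\varphi(-D^2)\,D,\qquad
f=\frac{\hat g^2e^{-2\tf p^2}}{p^2},\qquad M=\frac{e^{-2\tf p^2}\,\partial_{p^2}\hat g^2}{(d-2)\,p^2}.
\end{equation}
We will not need the function $\varphi$.
The unflowed integrals are scaleless, so we insert \Eq{dressed} directly into \Eq{three}.

The last term of \Eq{dressed} describes fluctuations $b_\mu=D_\mu\omega$.
By gauge invariance their effect equals that of a one-point function proportional to $\langle[D_\mu\omega,\omega]\rangle$.
This is a local covariant vector, so it vanishes for constant $F$.

The first term is a superposition of heat kernels, and \Eq{weight} applies to each.
Since $-\sigma(4\pi\sigma)^{-d/2}=\int_p\partial_{p^2}e^{-\sigma p^2}$, it contributes nothing to $Z_E$ and
\begin{equation}
\CA\int_pf'(p^2)=-\CA(1-\epsilon)\int_p\frac{f}{p^2}
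\end{equation}
to $Z_B$.

For the second term, $(C)=0$.
In $(A)$ the angular average $Q\to2F/d$ gives $\CA(1-2/d)F_{\mu\nu}\int_pM$.
In $(B)$ we use $\int ds\,\mathrm{sgn}(s)e^{-ip_0s}=-2i/p_0$, with the principal value, and $p_\mu Q_{\nu0}-p_\nu Q_{\mu0}=-p_0Q_{\mu\nu}$.
The result is
\begin{equation}
(B)=\CA\int_pM\left[\frac{p_\mu F_{\nu0}-p_\nu F_{\mu0}}{p_0}+Q_{\mu\nu}\right].
\end{equation}
The bracket averages to $(2/d-1)F_{0i}$ or $(2/d)F_{ij}$.
The electric terms again cancel, as Section \ref{sec:ward} requires.
The magnetic ones add to $\CA F_{ij}\int_pM$.
Altogether,
\begin{equation}
\label{Zbare}
Z_B^{\rm bare}=1-\CA\int_p\frac{e^{-2\tf p^2}}{p^4}\left[1-\epsilon-\frac{p^2\partial_{p^2}}{2(1-\epsilon)}\right]\hat g^2(p^2)+\cO(N_f^{-2}).
\end{equation}

Coupling renormalization in this limit reads $g_0^2=(\mubar^2e^{\gamma_E}/4\pi)^\epsilon g^2/(1+\lambda/\epsilon)$.
It gives
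\begin{equation}
g_0^2\Pi=-\frac{\lambda}{\epsilon+\lambda}R(\epsilon)\left(\frac{\mubar^2}{p^2}\right)^{\epsilon},\qquad
R(\epsilon)=\frac{6e^{\gamma_E\epsilon}\,\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)}{\Gamma(4-2\epsilon)}=1+\frac53\epsilon+\dots
\end{equation}
We expand $\hat g^2$ as a geometric series and use
\begin{equation}
\int_pe^{-2\tf p^2}(p^2)^{-2-(L-1)\epsilon}=\frac{\Gamma(-L\epsilon)\,(2\tf)^{L\epsilon}}{(4\pi)^{d/2}\,\Gamma(2-\epsilon)}.
\end{equation}
Then \Eq{Zbare} becomes
\begin{align}
Z_B^{\rm bare}&=1+\frac{a}{\lambda}\sum_{L\ge1}\frac{\Phi(\epsilon,L\epsilon)}{L}\left(\frac{\lambda}{\epsilon+\lambda}\right)^L,\label{sum}\\
\Phi(\epsilon,u)&=e^{\gamma_E\epsilon}(2\tf\mubar^2)^uR(\epsilon)^{u/\epsilon-1}\frac{\Gamma(1-u)}{\Gamma(2-\epsilon)}\left[1-\epsilon+\frac{u-\epsilon}{2(1-\epsilon)}\right].
\end{align}

At this order in $1/N_f$, renormalizing the operator amounts to dropping the poles.
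Their removal is standard \cite{PMP,GN}.
Write $\Phi=\sum\Phi_{jm}\epsilon^ju^m$.
For $m=0$ the sum over $L$ is $\ln(1+\lambda/\epsilon)$.
For $m\ge1$ it is $\epsilon^m\sum_LL^{m-1}[\lambda/(\epsilon+\lambda)]^L=(m-1)!\,\lambda^m+\cO(\epsilon)$.
The finite part of the sum in \Eq{sum} is therefore
\begin{equation}
\label{zL}
\sum_{L\ge1}z_L\lambda^L,\qquad z_L=(L-1)!\,\Phi_{0L}-\frac{(-1)^L}{L}\,\Phi_{L0},
\end{equation}
and the poles give $d\ln Z_B/d\ln\mubar^2=a\,\Phi(-\lambda,0)$.

\section{Term-by-term results}
\label{sec:terms}

Table \ref{tab} collects the gluonic one-loop contributions through $\cO(\tf)$.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 &\multicolumn{3}{c|}{Electric insertion}&\multicolumn{3}{c|}{Magnetic insertion}\\
\hline
Term&$(\frac1\epsilon+\ell)F_{0i}$&$\tf D_0^2F_{0i}$&$\tf\times$ commutator&$(\frac1\epsilon+\ell)F_{ij}$&$\tf D_0^2F_{ij}$&$\tf\times$ commutator\\
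\hline
$(A)$&$2$&$0$&$\frac23C_{0i}$&$2$&$0$&$\frac23C_{ij}$\\
$(B)$&$-1$&$-\frac{10}{3}$&$-\frac23C_{0i}$&$0$&$-\frac43$&$\frac43[F_{0i},F_{0j}]$\\
$(C)$&$-1$&$0$&$0$&$-1$&$0$&$0$\\
\hline
\end{tabular}
\caption{One-loop contributions in units of $a$, with $C_{\mu\nu}=[F_{\mu\rho},F_{\rho\nu}]$.}
\label{tab}
\end{table}

The electric commutators cancel between $(A)$ and $(B)$.
Dimensions and symmetries of the straight line would allow such a term, but \Eq{loop} does not produce one.
The cancellation thus tests both the calculation and the argument of Section \ref{sec:ward}.

We can also compute $c$ directly from \Eq{loop}, with no insertion at all.
Take the curve $x(s)=sn+s^2\ddot x/2$ in a constant field, and exchange a gluon between the points $\pm s/2$.
The part of $\dot x_{1\mu}K_{\mu\nu}\dot x_{2\nu}$ linear in $F$ and $\ddot x$ is $k\,(2\sigma s-s^3/12)\,\ddot x_\mu F_{\mu0}$.
Its first term is the spin coupling in \Eq{Klin}, and its second is the flux between the chord and the curve.
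The integral over $s>0$ gives $(10/3)\sigma^2(4\pi\sigma)^{-2}\ddot x_\mu F_{\mu0}$.
With the color factor $-\CA/2$ and \Eq{hard}, the exponent of the loop gains $+(10/3)a\tf\int ds\,\ddot x_\mu F_{\mu0}$.
This confirms $c=-10a/3$.

For the quark chains, the two functions entering \Eq{zL} are
\begin{align}
\Phi(0,u)&=\left(2\tf\mubar^2e^{5/3}\right)^u\,\Gamma(1-u)\left(1+\frac u2\right),\label{Phiu}\\
\Phi(\epsilon,0)&=\frac{(1-2\epsilon)\,\Gamma(5-2\epsilon)}{24(1-\epsilon)\,\Gamma(1+\epsilon)\,\Gamma^3(2-\epsilon)}
=1-\frac{13}{6}\epsilon-\frac{\epsilon^2}{2}+2\zeta_3\epsilon^3+\left(\frac23-\frac{13}{3}\zeta_3+3\zeta_4\right)\epsilon^4+\dots\label{Phie}
\end{align}
\Eq{Phie} reproduces the all-order anomalous dimension in Eq.~(20) of Ref.~\cite{GN}, which was obtained from on-shell heavy quark diagrams.
The first coefficients are
\begin{align}
z_1&=\ell,\qquad z_2=\frac{\ell^2}{2}+\frac{13}{6}\ell+\frac{89}{36}+\frac{\pi^2}{12},\nonumber\\
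z_3&=\frac{\ell^3}{3}+\frac{13}{6}\ell^2+\left(\frac{40}{9}+\frac{\pi^2}{6}\right)\ell+\frac{475}{162}+\frac{13\pi^2}{36}+\frac43\zeta_3,\label{z34}\\
z_4&=\frac{\ell^4}{4}+\frac{13}{6}\ell^3+\left(\frac{20}{3}+\frac{\pi^2}{4}\right)\ell^2+\left(\frac{475}{54}+\frac{13\pi^2}{12}+2\zeta_3\right)\ell
+\frac{1321}{324}+\frac{10\pi^2}{9}+\frac{65}{12}\zeta_3+\frac{7\pi^4}{240}.\nonumber
\end{align}
The coefficient $z_2$ agrees, including its constant, with the $N_f$ term in \Eq{known}, which Ref.~\cite{Wang} obtained from a full two-loop diagrammatic calculation.

\section{Combining the results}
\label{sec:combine}

\subsection{Power corrections}

Adding the rows of Table \ref{tab} gives the complete one-loop matching of the pure gauge theory through $\cO(\tf)$:
\begin{align}
F^{\rm flow}_{0i}&=F_{0i}-\frac{10}{3}a\,\tf\,D_0^2F_{0i},\label{mainE}\\
F^{\rm flow}_{ij}&=(1+a\ell)F^{\MSBAR}_{ij}-\frac43a\,\tf\,D_0^2F_{ij}+\frac23a\,\tf\big([F_{0i},F_{0j}]+[F_{ik},F_{kj}]\big).\label{mainB}
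\end{align}
Here $i,j,k$ are spatial indices. The straight line itself has no $\cO(\tf)$ correction, by \Eq{loop}.

For the correlators at order $g^4$ we can keep all powers of $\tf$.
Consider first the part independent of $N_f$.
The tree-level power corrections contain $J_\mu$ and vanish.
A one-loop coefficient costs $g^2$, and so does each propagator.
One-loop operators with two or more field strengths therefore first contribute at order $g^6$, whether they correct an insertion or the line.
Only the terms of \Eq{half} with even $m$ remain, acting on either insertion in the lowest-order correlator:
\begin{equation}
\label{glue}
\delta G_{E,B}=-2a\sum_{j\ge1}w^{E,B}_{2j}\,(8\tf)^j\,\partial_\tau^{2j}G^{\rm LO}(\tau).
\end{equation}
In vacuum, $\partial_\tau^{2j}\tau^{-4}=(2j+3)!\,\tau^{-4-2j}/6$.
At finite temperature \Eq{glue} holds with $\tau^{-4}$ in $G^{\rm LO}$ replaced by $\sum_{q\in\mathbb Z}(\tau+q\beta)^{-4}$.

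The $N_f$ dependence at order $g^4$ comes only from one quark loop in the exchanged gluon.
Up to gauge terms, let the vacuum propagator be $\delta_{\mu\nu}\phi(v)$ with $v=x^2$.
Then $G_E=4\CR(v\phi''+\phi')$ and $G_B=-4\CR\phi'$ at $v=\tau^2$.
The quark loop adds $-ar\,g^2(\ln v+\text{const})/(4\pi^2v)$ to $\phi$, and the flow applies $e^{2\tf\partial^2}$.
For $j\ge1$ and $v>0$ we have $(\partial^2)^j(\ln v/v)=-4^jj!\,(j-1)!\,v^{-j-1}$ and $\partial^2(1/v)=0$.
The power corrections to the propagator are thus
\begin{equation}
\delta\phi=ar\,\frac{g^2}{4\pi^2}\sum_{j\ge1}(j-1)!\,\frac{(8\tf)^j}{v^{j+1}}.
\end{equation}

Adding the two parts, we obtain the vacuum correlators of QCD at NLO:
\begin{align}
G_E^{\rm flow}&=G_E-a\,G^{\rm LO}\sum_{j\ge1}\frac{(j-1)!}{\chi^j}\left[\frac{2(2j+3)(2j^2+2j+1)}{3j}-(j+1)^2r\right],\label{GEall}\\
G_B^{\rm flow}&=Z_B^2\,G_B^{\MSBAR}-a\,G^{\rm LO}\sum_{j\ge1}\frac{(j-1)!}{\chi^j}\left[\frac{2(2j+3)(j+1)}{3j}-(j+1)\,r\right].\label{GBall}
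\end{align}
The first term on each right-hand side is the NLO result of Ref.~\cite{dCEM}.
The series are asymptotic, and they omit only terms smaller than every power of $1/\chi$.
They begin
\begin{align}
\frac{\delta G_E}{G^{\rm LO}}&=-a\left[\frac{50/3-4r}{\chi}+\frac{91/3-9r}{\chi^2}+\frac{100-32r}{\chi^3}+\dots\right],\nonumber\\
\frac{\delta G_B}{G^{\rm LO}}&=-a\left[\frac{20/3-2r}{\chi}+\frac{7-3r}{\chi^2}+\frac{16-8r}{\chi^3}+\dots\right].
\end{align}

To see their size, take $N=3$, $N_f=0$, $\alpha_s=0.25$ and $\sqrt{8\tf}/\tau=0.3$.
The first three electric terms are $-9.0\%$, $-1.5\%$ and $-0.4\%$ of $G^{\rm LO}$.
The first magnetic term is $-3.6\%$.
For comparison, the two-loop constant in \Eq{known} changes $G_B$ by $-2.0\%$ and does not affect $G_E$.
A straight line in $\tf$ through the points $\sqrt{8\tf}/\tau=0.25$ and $0.3$ does not remove the higher powers.
The $j=2,3$ terms alone raise its electric intercept by $1.5\%$ of $G^{\rm LO}$.

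These results can be used in two ways.
One can subtract the computed terms before extrapolating in $\tf$, which removes the order-$g^4$ curvature as well as the slope.
For the pure-gauge electric correlator one can do better, because \Eq{allorder} does not rely on weak coupling at the scale $1/\tau$.
Through $\cO(\tf)$, the flowed correlator has the usual spectral representation with
\begin{equation}
\rho_E(\omega)\;\to\;\left(1+2c\,\tf\,\omega^2\right)\rho_E(\omega).
\end{equation}
A single temperature-independent coefficient $c$ then replaces the separate slopes at each $\tau$, and the $\omega\to0$ limit which defines $\kappa_E$ has no $\cO(\tf)$ correction.
No such reduction follows for $G_B$, because the commutators in \Eq{mainB} bring in new correlators beyond NLO.

\subsection{Higher loop orders}

Equations (\ref{zL})--(\ref{Phie}) give the highest power of $N_f$ at every loop order:
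\begin{equation}
\label{ZBall}
Z_B=1+\sum_{L\ge1}a^L\Big[(-r)^{L-1}z_L+\text{lower powers of }N_f\Big].
\end{equation}
For SU(3) at $\ell=0$, the new three- and four-loop terms from \Eq{z34} are
\begin{equation}
+10.798\,N_f^2\left(\frac{\alpha_s}{4\pi}\right)^3\qquad\text{and}\qquad-21.685\,N_f^3\left(\frac{\alpha_s}{4\pi}\right)^4 .
\end{equation}
These terms are exact, but they should not be used to estimate the other color structures.
The usual replacement $-r\to11/3-r$ would give $+12.1$ for the pure-gauge two-loop constant in \Eq{known}, whose true value is $-2.85$.

\Eq{Phiu} also fixes the renormalons in this limit.
The function $\Phi(0,u)$ has poles only at $u=1,2,\dots$, so that $z_L\simeq3\tf\mubar^2e^{5/3}(L-1)!$ at large $L$.
The leading ambiguity of $Z_B$ is of order $\tf\Lambda_{\rm QCD}^2$, which is the order of the dimension-four operators.
There is no pole at $u=1/2$, in contrast to the matching of QCD onto the same operator at the heavy quark mass \cite{GN}.

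\appendix

\section{The quark loop in a constant field}
\label{app:quark}

We have $\slashed D^2=D^2+\Sigma$ with $\Sigma=\frac12\gamma_\alpha\gamma_\beta F_{\alpha\beta}$.
To first order in $F$, the radial-gauge quark propagator is therefore $S=-\slashed D\int_0^\infty d\sigma\,k\,(1+\sigma\Sigma)$.
Using $[\slashed z,\Sigma]=2z_\rho F_{\rho\nu}\gamma_\nu$, this is
\begin{equation}
S(x,y)=s_0\left[\slashed z+\frac{z^2\,W}{4(d-2)}\right],\qquad
s_0=\frac{\Gamma(d/2)}{2\pi^{d/2}(z^2)^{d/2}},\qquad W=\{\slashed z,\Sigma\}=z_\rho F_{\alpha\beta}\gamma_{\rho\alpha\beta},
\end{equation}
where $\gamma_{\rho\alpha\beta}$ is the antisymmetrized product.
The kernel added to the gluon quadratic form is
\begin{equation}
\Pi^{ab}_{\mu\nu}=N_f\,\mathrm{tr}\big[\gamma_\mu T^aS(x,y)\gamma_\nu T^bS(y,x)\big].
\end{equation}
The Dirac traces are
\begin{equation}
\mathrm{tr}(\gamma_\mu W\gamma_\nu\slashed z)=-\mathrm{tr}(\gamma_\mu\slashed z\gamma_\nu W)=-8\mathcal F_{\mu\nu},\qquad
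\mathcal F_{\mu\nu}=z^2F_{\mu\nu}-(Fz)_\mu z_\nu+z_\mu(Fz)_\nu .
\end{equation}
Because their signs are opposite, the color traces combine into $f^{abc}$.
With $F$ now in the adjoint representation,
\begin{equation}
\Pi_{\mu\nu}(z)=4T_FN_f\,s_0^2\left[2z_\mu z_\nu-\delta_{\mu\nu}z^2-\frac{z^2\mathcal F_{\mu\nu}}{2(d-2)}\right].
\end{equation}
We transform this using
\begin{equation}
\int d^dz\,e^{-ipz}(z^2)^{-\alpha}=\pi^{d/2}2^{d-2\alpha}\frac{\Gamma(d/2-\alpha)}{\Gamma(\alpha)}(p^2)^{\alpha-d/2}
\end{equation}
and its second derivative in $p$.
The result, with $\Pi(p^2)$ as in \Eq{Pi}, is
\begin{equation}
\label{Pimom}
\Pi_{\mu\nu}(p)=\Pi(p^2)\left\{p^2P-\frac{d-1}{d-2}\big[(d-3)F+\epsilon Q\big]\right\}_{\mu\nu}.
\end{equation}

We compare this with the first term of \Eq{Pi}.
In terms of $\hat p_\mu=-iD_\mu$, that term is $\Delta\Pi(\Delta)-\hat p_\mu\Pi(\hat p^2)\hat p_\nu$.
Since $[\hat p_\alpha,\hat p_\beta]=-F_{\alpha\beta}$, the product of operators with transforms $f_1$ and $f_2$ has transform $f_1f_2-\frac12F_{\alpha\beta}\partial_\alpha f_1\partial_\beta f_2+\cO(F^2)$.
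For any function $h$ this gives
\begin{equation}
h(\Delta)\to h\,\delta-2h'F,\qquad \hat p_\mu h(\hat p^2)\hat p_\nu\to p_\mu p_\nu h-\tfrac12hF_{\mu\nu}-p^2h'Q_{\mu\nu}.
\end{equation}
Using $p^2\Pi'=-\epsilon\Pi$, we find
\begin{equation}
(\Delta+DD)\Pi(\Delta)\to\Pi(p^2)\left\{p^2P+\left(2\epsilon-\tfrac32\right)F-\epsilon Q\right\}.
\end{equation}
Subtracting this from \Eq{Pimom} leaves $\epsilon\Pi\,(F-Q)/(d-2)$, which proves \Eq{Pi}.
The coefficients of $F$ and $Q$ were computed separately, so their combining into the transverse structure $PFP$ is a check.

\section{Commutator terms}
\label{app:comm}

We need the dimension-four terms of \Eq{three} which are quadratic in $F$.
A product of two adjoint matrices splits into half their commutator and a color-symmetric part.
The symmetric part does not enter $(A)$.
In $(B)$ it comes with the same color factor for both signs of $s$, while every dimension-four term is odd in $s$, so it integrates to zero.

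When $J_\mu=0$, the Bianchi identity gives $D^2F_{\mu\nu}=-2C_{\mu\nu}$.
By \Eq{recursion}, $\alpha_2$ at $x=y$ is $2F_{\mu\rho}F_{\rho\nu}+\frac13D^2F_{\mu\nu}$ plus a color-symmetric multiple of $\delta_{\mu\nu}$.
Its color-antisymmetric part is $C_{\mu\nu}-\frac23C_{\mu\nu}=\frac13C_{\mu\nu}$.
Hence
\begin{equation}
(A)\supset-\frac{\CA}{16\pi^2}\,\frac{C_{\mu\nu}}{3}.
\end{equation}

For $(B)$ we also need $\alpha_1=\int_0^1d\xi\,[2F+\partial\cdot A+A^2](y+\xi z)$.
At this dimension $\partial\cdot A$ vanishes and $A^2$ is color symmetric.
In $D_\mu\alpha_1$, rewriting $\partial_\mu F$ as $D_\mu F-[A_\mu,F]$ reproduces the covariant form of \Eq{Y} and leaves $-\frac13[A_\mu,2F]$.
The connection in $D_\mu$ adds $+\frac12[A_\mu,2F]$.
Here $A_\mu=\frac12z_\rho F_{\rho\mu}$.
Including the term where $\partial_\mu$ acts on the Gaussian multiplying $\alpha_2$, we get
\begin{equation}
D_\mu K_{\nu0}\supset\frac{k\sigma}{6}\big(z_\rho[F_{\rho\mu},F_{\nu0}]-z_\mu C_{\nu0}\big).
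\end{equation}
At $z=-sn$ this gives $Y_{0i}\supset-k\sigma s\,C_{0i}/6$ and $Y_{ij}\supset k\sigma s\,[F_{0i},F_{0j}]/3$.
Since $\int ds\,|s|\,e^{-s^2/4\sigma}=4\sigma$,
\begin{equation}
(B)\supset\frac{\CA}{16\pi^2}\,\frac{C_{0i}}{3}\quad\text{(electric)},\qquad
(B)\supset-\frac{\CA}{16\pi^2}\,\frac23[F_{0i},F_{0j}]\quad\text{(magnetic)}.
\end{equation}
None of these terms depends on $\sigma$, so \Eq{hard} multiplies each by $-2g^2\tf$.
This gives the entries of Table \ref{tab}.
To reach \Eq{mainB} we use $C_{ij}=[F_{ik},F_{kj}]-[F_{0i},F_{0j}]$.

\section{The adjoint line}
\label{app:adj}

Quarkonium transport involves two field strengths at the ends of an adjoint line of length $\tau$ \cite{adjlat}.
The same calculation applies, with small changes.

Term $(A)$ is as before.
The hard self-energy of the line is
\begin{equation}
-\CA\int_0^\tau ds\,(\tau-s)\,\cG^{(0)}_{00}(sn)=-\delta m\,\tau+\CA\int_0^\infty ds\,s\,\cG^{(0)}_{00}(sn),
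\end{equation}
up to exponentially small terms.
Here $\delta m=a\sqrt{2\pi/\tf}$, in agreement with the mass correction of Ref.~\cite{BW}; Ref.~\cite{dCEM} quotes twice this value.
The second term supplies one copy of $(C)$ for each end.

In $(B)$ the line extends to one side only, and the two color orderings combine into a commutator.
So $(B)$ is the half-line expression in \Eq{half}, now including odd $m$.
At both ends the derivative points into the line and acts on the correlator as $-\partial_\tau$.
After removing the factor $e^{-\delta m\tau}$, the gluonic power corrections at NLO are
\begin{equation}
\frac{\delta G^{\rm adj}_{E,B}}{G^{\rm adj,LO}}=-\frac a3\sum_{m\ge1}\frac{(m+3)!\,w^{E,B}_m}{\chi^{m/2}} .
\end{equation}
The quark terms are those of Eqs.~(\ref{GEall}) and (\ref{GBall}).
With $w_1^B=\sqrt\pi$ and $w_1^E=5\sqrt\pi/3$, the leading corrections are
\begin{equation}
\frac{\delta G_E^{\rm adj}}{G^{\rm adj,LO}}=-\frac{40\sqrt\pi}{3}\,a\,\frac{\sqrt{8\tf}}{\tau}+\dots,\qquad
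\frac{\delta G_B^{\rm adj}}{G^{\rm adj,LO}}=-8\sqrt\pi\,a\,\frac{\sqrt{8\tf}}{\tau}+\dots
\end{equation}
These terms are total derivatives of the end-point operators, so they leave the leading-power coefficients of Refs.~\cite{BW,Wang} intact.
They are nevertheless large: for the parameters used in Section \ref{sec:combine}, the electric one is about $-40\%$.
A zero-flow-time extrapolation of the adjoint correlators should therefore contain a term proportional to $\sqrt{\tf}$.

\begin{thebibliography}{99}
\bibitem{CST} J.~Casalderrey-Solana and D.~Teaney, Phys.\ Rev.\ D \textbf{74}, 085012 (2006).
\bibitem{CLM} S.~Caron-Huot, M.~Laine and G.~D.~Moore, JHEP \textbf{04} (2009) 053.
\bibitem{BL} A.~Bouttefeux and M.~Laine, JHEP \textbf{12} (2020) 150.
\bibitem{Luscher} M.~L\"uscher, JHEP \textbf{08} (2010) 071.
\bibitem{Alt20} L.~Altenkort \textit{et al.}, Phys.\ Rev.\ D \textbf{103}, 014511 (2021).
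\bibitem{TUM22} N.~Brambilla, V.~Leino, J.~Mayer-Steudte and P.~Petreczky, Phys.\ Rev.\ D \textbf{107}, 054508 (2023).
\bibitem{Alt23} L.~Altenkort \textit{et al.}, Phys.\ Rev.\ Lett.\ \textbf{130}, 231902 (2023).
\bibitem{Alt23B} L.~Altenkort \textit{et al.}, arXiv:2311.01525.
\bibitem{dCEM} D.~de la Cruz, A.~M.~Eller and G.~D.~Moore, Phys.\ Rev.\ D \textbf{110}, 094057 (2024), arXiv:2410.01578.
\bibitem{BW} N.~Brambilla and X.-P.~Wang, arXiv:2312.05032.
\bibitem{Wang} X.-P.~Wang, arXiv:2610.40225.
\bibitem{Suzuki} H.~Suzuki, arXiv:1507.02360.
\bibitem{GN} A.~G.~Grozin and M.~Neubert, arXiv:hep-ph/9707318.
\bibitem{ST} H.~Suzuki and H.~Takaura, arXiv:1807.10064.
\bibitem{quasi} \textit{Renormalon effect of quasi-PDF in gradient flow formalism}, arXiv:2507.18233.
\bibitem{EM} A.~M.~Eller and G.~D.~Moore, arXiv:1802.04562.
\bibitem{force} N.~Brambilla, H.~S.~Chung, A.~Vairo and X.-P.~Wang, JHEP \textbf{01} (2022) 184.
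\bibitem{Eller} A.~M.~Eller, \textit{The Color-Electric Field Correlator under Gradient Flow at next-to-leading Order in Quantum Chromodynamics}, Ph.D.\ thesis, TU Darmstadt (2021).
\bibitem{Laine} M.~Laine, JHEP \textbf{06} (2021) 139.
\bibitem{LW} M.~L\"uscher and P.~Weisz, JHEP \textbf{02} (2011) 051.
\bibitem{DV} V.~S.~Dotsenko and S.~N.~Vergeles, Nucl.\ Phys.\ B \textbf{169}, 527 (1980).
\bibitem{BNS} R.~A.~Brandt, F.~Neri and M.~Sato, Phys.\ Rev.\ D \textbf{24}, 879 (1981).
\bibitem{PMP} A.~Palanques-Mestre and P.~Pascual, Commun.\ Math.\ Phys.\ \textbf{95}, 277 (1984).
\bibitem{adjlat} N.~Brambilla \textit{et al.} (TUMQCD), arXiv:2505.16603.
\end{thebibliography}

\end{document}
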